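\documentclass[a4paper, 11pt]{article}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{ques}[theorem]{Question}
\newtheorem{result}{Main Result}
\renewcommand{\theresult}{\Alph{result}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\rs}{\widehat{\mathbb{C}}}
\newcommand{\B}[2]{\bar{B}(#1, #2)}
\newcommand{\rbif}{r_{\mathrm{bif}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}

\title{On the noise required for global convergence\\ of Newton's method}
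\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of McMullen, no purely iterative root-finding algorithm is generally convergent in degree four or more.
Sumi overcame this obstruction by multiplying each Newton step by an absolutely continuous random factor whose range contains the disk $|\lambda - 1| \leq 1/2$.
We determine how little noise is enough, in two senses.
First, one fair coin suffices.
The iteration $z \mapsto z \pm p(z)/p'(z)$ with random signs converges to a root almost surely from all but countably many initial points, unless the roots are symmetric about a line containing none of them.
A slightly different pair of maps works for every polynomial.
Second, noise filling the disk $|\lambda - 1| \leq r < 1$ works for every polynomial if and only if $r \geq 1/3$.
We also show that no finitely supported noise in Sumi's parameter domain works for every polynomial.
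\end{abstract}

\section{Introduction}
\subsection{Background}
Let $p$ be a complex polynomial of degree $d \geq 2$.
For $\lambda \in \CC$, the relaxed Newton map of $p$ is
$$N_{\lambda}(z) = z - \lambda \frac{p(z)}{p'(z)}.$$
We study the random orbits $z_{n} = N_{\lambda_{n}}(z_{n-1})$, where $\lambda_{1}, \lambda_{2}, \dots$ are independent with a common distribution $\mu$.
The distribution is chosen once, without knowledge of $p$.

Newton's map $N_{1}$ may have attracting cycles other than the roots, and then it fails on an open set of pairs $(p, z_{0})$.
Smale \cite{Sma85} asked whether some other map, rational in $z$ and in the coefficients of $p$, is \textit{generally convergent}.
This means that its iterates converge to a root for an open set of pairs of full measure.
McMullen \cite{McM87} proved that no such map exists if $d \geq 4$.
There are several ways to change the rules.
Shub and Smale \cite{SS86} allowed complex conjugation.
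Doyle and McMullen \cite{DM89} allowed towers of algorithms, which reach degree five but no further.
Hubbard, Schleicher, and Sutherland \cite{HSS01} used many initial points.
One can also restrict the polynomials, as in the recent work of Pal \cite{Pal26} on relaxed Newton maps.

Sumi allowed randomness.
Using his theory of minimal sets of rational semigroups \cite{Sumi11}, he proved the following in \cite[Section 4]{Sumi21}.
Suppose that $\mu$ is absolutely continuous, that its support is a compact subset of $\{|\lambda - 1| < 1\}$, and that the interior of the support contains $\{|\lambda - 1| \leq 1/2\}$.
Then for every $p$ and every $z_{0}$ which is not a pole of $p/p'$, the random orbit converges to a root almost surely.
Some amount of noise is necessary, since attracting cycles survive small random perturbations \cite{FS91}.

This leaves open the problem of how much randomness is needed to get past McMullen's theorem.
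It has two natural forms.
\begin{itemize}
\item Can the continuum of maps be replaced by finitely many, and if so, by how few?
\item What is the smallest radius of a disk of noise that works for all polynomials?
\end{itemize}
We answer both questions. Two maps suffice, and the smallest radius is $1/3$.
To our knowledge, Sumi's theorem was the best result available on either question.

Our covering lemma is taken from Watanabe's study of random iterations of $z^{2} + c_{n}$ \cite{Wat}.
There, the stochastic bifurcation is located by asking when planar invariant sets disappear.
Invariant sets are destroyed by a finite word which follows one map for a long time and then switches to another \cite[Lemma 4.4 and Theorem 4.19]{Wat}.
A finite covering argument turns such words into a probability bound which is uniform in the initial point \cite[Theorem 3.7]{Wat}.
That argument uses neither a density nor an open set of parameters, and for this reason it applies to a coin.
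In our setting the target is the set of roots, while $\infty$ is an obstacle which needs a separate analysis.

\subsection{Main results}
A line $\ell \subset \CC$ is called a \textit{root-free axis} of $p$ if $\ell$ contains no root of $p$ and the reflection in $\ell$ preserves the roots with their multiplicities.
For example, $\RR$ is a root-free axis of every real polynomial without real roots.
A polynomial of odd degree has no root-free axis.
In each degree $d \geq 3$, almost every polynomial has none.

Our first result concerns Newton's method with a random sign.

\begin{result}[Theorem \ref{th:coin} and Proposition \ref{prop:rate}]\label{mr:coin}
Let $\lambda_{n} = \pm 1$ with probability $1/2$ each.
For every polynomial $p$ of degree two or more, the following two are equivalent.
\begin{enumerate}[\hspace{12pt}(1)]
\item The polynomial $p$ has no root-free axis.
\item For all but countably many $z_{0} \in \CC$, the random orbit converges to a root almost surely.
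\end{enumerate}
Convergence to a simple root is almost surely doubly exponential, of order at least $\sqrt{2}$.
\end{result}

The signs can even be fixed in advance.

\begin{cor}[Corollary \ref{cor:fixed}]
Almost every sequence $(\lambda_{n}) \in \{\pm 1\}^{\mathbb{N}}$ has the following property.
In every degree $d \geq 3$, the orbit converges to a root for an open set of pairs $(p, z_{0})$ of full measure.
\end{cor}

By McMullen's theorem, no periodic sequence has this property.
Next, a small change of the noise removes the exceptional polynomials.

\begin{result}[Theorem \ref{th:all}]\label{mr:all}
For Lebesgue almost every $a \in \CC$ with $|a^{2} - 1| < 1$, the uniform distribution on $\{a, -a\}$ has the following property.
For every polynomial $p$ of degree two or more and all but countably many $z_{0}$, the random orbit converges to a root almost surely.
The uniform distribution on $\{\pm 1, \pm i\}$ has the same property.
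\end{result}

For noise on a closed disk $\B{a}{r}$, we find the exact threshold.

\begin{result}[Theorems \ref{th:third} and \ref{th:sharp}]\label{mr:disk}
Suppose that $\mu$ has no atoms and that $\supp \mu = \B{a}{r} \subset \{|\lambda - 1| < 1\}$.
\begin{enumerate}[\hspace{12pt}(1)]
\item If $r \geq |a|/3$, then for every $p$ and every $z_{0} \in \CC$ which is not a pole of $p/p'$, the random orbit converges to a root almost surely.
\item If $r < |a|/3$, then in every sufficiently large degree there is a non-empty open set of pairs $(p, z_{0})$ for which no sample path converges to a root.
\end{enumerate}
\end{result}

Finally, the backward steps in Main Results \ref{mr:coin} and \ref{mr:all} cannot be avoided.

\begin{result}[Theorem \ref{th:finite}]\label{mr:finite}
If $\supp \mu$ is finite and its convex hull does not contain $0$, then the conclusion of Main Result \ref{mr:disk} (2) holds.
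This applies to every finitely supported distribution on $\{|\lambda - 1| < 1\}$.
\end{result}

These are results on convergence.
We do not bound the number of steps needed to come near a root.

\subsection{Structure of the paper}
Section \ref{sec:pre} fixes the setting and treats the common fixed points of the maps $N_{\lambda}$.
Section \ref{sec:conv} reduces almost sure convergence to two deterministic conditions, one in the plane and one at infinity.
Section \ref{sec:main} contains the proofs of Main Results \ref{mr:coin}--\ref{mr:finite}.
Section \ref{sec:conc} lists open problems and gives an extension to holomorphic systems of equations.

\section{Preliminaries}\label{sec:pre}
We use standard facts from \cite{Mil06} on iteration of rational maps and from \cite{Dur} on probability.

\subsection{Setting and notations}
\begin{setting}\label{setting}
Let $p$ be a polynomial of degree $d \geq 2$, and put $v = -p/p'$, so that $N_{\lambda}(z) = z + \lambda v(z)$.
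Write $Z$ for the set of roots of $p$, and $P$ for the set of poles of $v$ in $\CC$.
Let $\mu$ be a Borel probability measure whose support $\Lambda$ is a compact subset of $\{0 < |\lambda| < 2\}$.
Let $G$ be the semigroup generated by the identity and the maps $N_{\lambda}$ with $\lambda \in \Lambda$.
\end{setting}

Uniformly in $\lambda \in \Lambda$, we have
\begin{align}
N_{\lambda}(z) - x &= \left(1 - \frac{\lambda}{m}\right)(z - x) + O(|z - x|^{2}) && \text{near a root $x$ of multiplicity $m$}, \label{eq:root}\\
N_{\lambda}(z) &= \left(1 - \frac{\lambda}{d}\right) z + O(1) && \text{near } \infty. \label{eq:infty}
\end{align}
Since $0, d \notin \Lambda$, each $N_{\lambda}$ is a non-constant rational map sending $P \cup \{\infty\}$ to $\infty$, and $(\lambda, z) \mapsto N_{\lambda}(z)$ is continuous on $\Lambda \times \rs$.
The set of fixed points of $N_{\lambda}$ is $Z \cup \{\infty\}$.

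\begin{definition}
The measure $\mu$ is \textit{admissible} if for every integer $m \geq 1$,
$$\chi_{m} = \int \log \left|1 - \frac{\lambda}{m}\right| \, \mathrm{d}\mu(\lambda) \in [-\infty, 0).$$
\end{definition}

\begin{example}\label{ex:adm}
If $|\lambda - 1| < 1$, then $|1 - \lambda/m| \leq 1 - 1/m + |1 - \lambda|/m < 1$.
So every measure with compact support in $\{|\lambda - 1| < 1\}$ is admissible.
The uniform distribution on $\{a, -a\}$ has $\chi_{m} = \frac{1}{2} \log |1 - a^{2}/m^{2}|$.
By the same inequality it is admissible if $|a^{2} - 1| < 1$, and in particular if $a = 1$.
The uniform distribution on $\{\pm 1, \pm i\}$ has $\chi_{m} = \frac{1}{4} \log (1 - m^{-4})$ and is admissible too.
\end{example}

\begin{definition}
Let $T(z)$ be the probability that the random orbit of $z \in \rs$ either converges to a root or equals $\infty$ at some finite time.
We call $(p, \mu)$ \textit{convergent} if $T \equiv 1$ on $\rs$.
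\end{definition}

The second alternative is a division by zero, and it is rare.

\begin{lemma}\label{lem:exceptional}
Let $E$ be the set of $z \in \CC$ whose orbit reaches $\infty$ in finite time with positive probability.
If $\Lambda$ is finite, then $E$ is countable.
If $\mu$ has no atoms, then $E = P$.
\end{lemma}

\begin{proof}
If $\Lambda$ is finite, then $E \subset \bigcup_{g \in G} g^{-1}(\infty)$, which is a countable union of finite sets.
Suppose that $\mu$ has no atoms.
For $z \in \CC \setminus (P \cup Z)$ the map $\lambda \mapsto N_{\lambda}(z) \in \CC$ is injective, so $N_{\lambda}(z) \notin P$ almost surely.
Hence an orbit starting in $\CC \setminus P$ almost surely stays there.
\end{proof}

\subsection{Traps and common fixed points}
\begin{definition}
A \textit{trap} is a non-empty compact set $K \subset \CC \setminus Z$ such that $N_{\lambda}(K) \subset K$ for every $\lambda \in \Lambda$.
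\end{definition}

A trap is disjoint from $P$, so $v$ is holomorphic and has no zeros near it.
No sample path starting in a trap converges to a root.
Recall that a \textit{minimal set} is a minimal non-empty compact forward $G$-invariant subset of $\rs$.
Since the roots and $\infty$ are fixed by $G$, every minimal set is a root, or $\{\infty\}$, or a trap.

The numbers $\chi_{m}$ control the orbits near the common fixed points, like the Lyapunov exponents in \cite{Sumi21}.

\begin{lemma}\label{lem:local}
Let $\mu$ be admissible.
\begin{enumerate}[(1)]
\item There exists $\delta > 0$ such that an orbit starting within distance $\delta$ of a root converges to that root with probability at least $1/2$.
\item There exists $0 < c < 1$ such that for all large $R$, an orbit starting in $\{R < |z| < \infty\}$ almost surely enters $\{cR \leq |z| \leq R\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
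By monotone convergence, there is $\eta > 0$ with $\int \log (|1 - \lambda/m| + \eta) \, \mathrm{d}\mu < 0$ for $1 \leq m \leq d$.
The random walks $S_{n}^{m} = \sum_{k=1}^{n} \log (|1 - \lambda_{k}/m| + \eta)$ then tend to $-\infty$ almost surely.

Let $x$ be a root of multiplicity $m$.
By (\ref{eq:root}), there is $\delta_{0} > 0$ such that $|N_{\lambda}(z) - x| \leq (|1 - \lambda/m| + \eta)|z - x|$ if $|z - x| \leq \delta_{0}$.
Choose $L \geq 0$ so that $\sup_{n} S_{n}^{m} \leq L$ with probability at least $1/2$.
On this event, if $|z_{0} - x| \leq e^{-L}\delta_{0}$, then induction gives $|z_{n} - x| \leq \exp(S_{n}^{m}) |z_{0} - x|$ for all $n$.
This proves (1).

Put $c = \frac{1}{2} \min_{\lambda \in \Lambda} |1 - \lambda/d|$.
By (\ref{eq:infty}), if $R$ is large and $|z| > R$, then $c|z| \leq |N_{\lambda}(z)| \leq (|1 - \lambda/d| + \eta)|z|$.
Since $S_{n}^{d} \to -\infty$, there is almost surely a first time $n$ with $|z_{n}| \leq R$, and then $|z_{n}| \geq cR$.
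\end{proof}

\begin{prop}\label{prop:rate}
Almost surely, if $z_{n}$ converges to a simple root $x$, then
$$\liminf_{n \to \infty} \frac{1}{n} \log \log \frac{1}{|z_{n} - x|} \geq \mu(\{1\}) \log 2.$$
\end{prop}

\begin{proof}
We may assume that $z_{n} \neq x$ for all $n$.
Put $u_{n} = -\log |z_{n} - x|$, which tends to $\infty$.
By (\ref{eq:root}), we have $u_{n} \geq 2u_{n-1} - O(1)$ if $\lambda_{n} = 1$, and $u_{n} \geq u_{n-1} - O(1)$ otherwise.
So $\log u_{n} - \log u_{n-1}$ is at least $\log 2 - o(1)$ in the first case and at least $-o(1)$ in the second.
The law of large numbers gives the claim.
\end{proof}

\section{Almost sure convergence}\label{sec:conv}
In this section $\mu$ is admissible.
Since $\chi_{1} < 0$, we can fix $a \in \Lambda$ with $|a - 1| < 1$.
Every root is an attracting fixed point of $N_{a}$, and $\infty$ is a repelling one.
Let $A$ be the union of the basins of the roots under $N_{a}$, and define
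$$X = \{ z \in \rs \colon g(z) \notin A \text{ for every } g \in G \}.$$
The set $X$ is compact and forward $G$-invariant.
It contains $\infty$ and is disjoint from $A$.
Every point outside $X$ can be sent arbitrarily close to a root by an element of $G$.

The next lemma is the covering argument from the proof of \cite[Theorem 3.7]{Wat}.

\begin{lemma}\label{lem:cover}
Let $C \subset \rs$ be compact and let $U \subset \rs$ be open.
Suppose that for each $z \in C$ there is $g \in G$ with $g(z) \in U$.
Then there is $\kappa > 0$ such that every orbit starting in $C$ visits $U$ with probability at least $\kappa$.
\end{lemma}

\begin{proof}
Let $z \in C$ and write $g = N_{b_{n}} \circ \dots \circ N_{b_{1}}$ with $b_{j} \in \Lambda$.
By continuity, there are neighborhoods $O_{z}$ of $z$ and $V_{j}$ of $b_{j}$ in $\Lambda$ such that $z_{n} \in U$ whenever $z_{0} \in O_{z}$ and $\lambda_{j} \in V_{j}$ for all $j \leq n$.
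The latter event has probability $\kappa_{z} = \prod_{j} \mu(V_{j}) > 0$.
Finitely many $O_{z}$ cover $C$, and we take the least of the corresponding $\kappa_{z}$.
\end{proof}

\begin{theorem}\label{th:criterion}
If there are no traps and $X \cap \CC$ is bounded, then $(p, \mu)$ is convergent.
\end{theorem}

\begin{proof}
Take $\delta$, $c$, and $R$ as in Lemma \ref{lem:local}, with $R$ so large that $C = \{cR \leq |z| \leq R\}$ is disjoint from $X$.
Let $U_{0}$ be the open $\delta$-neighborhood of $Z$, and let $U_{\infty} = \{|z| > R\} \cup \{\infty\}$.

We have $T \geq 1/2$ on $U_{0}$.
Lemma \ref{lem:cover} applies to $C$ and $U_{0}$, so the strong Markov property gives $T \geq \kappa_{1}/2$ on $C$ for some $0 < \kappa_{1} \leq 1$.
By Lemma \ref{lem:local} (2) and $T(\infty) = 1$, the same bound holds on $U_{\infty}$.

For any $z \in \rs$, the closure of the $G$-orbit of $z$ contains a minimal set by Zorn's lemma.
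As there are no traps, this minimal set is a root or $\{\infty\}$.
So Lemma \ref{lem:cover} also applies to $\rs$ and $U_{0} \cup U_{\infty}$.
We conclude that $\inf_{\rs} T > 0$.

Fix $z_{0}$, and let $\mathcal{E}$ be the event whose probability is $T(z_{0})$.
The conditional probability of $\mathcal{E}$ given $\lambda_{1}, \dots, \lambda_{n}$ is $T(z_{n})$.
By L\'evy's zero-one law, it converges almost surely to the indicator of $\mathcal{E}$.
Since it is bounded away from zero, $\mathcal{E}$ has probability one.
\end{proof}

To check that $X \cap \CC$ is bounded, we rescale $X$ at infinity.
Put $\alpha = 1 - a/d$, so that $0 < |\alpha| < 1$.
By K\oe nigs' theorem, there are $\rho > 0$ and a conformal map $h$ from $\{|w| > \rho\}$ onto a punctured neighborhood of $\infty$ such that
$$h(w) = w + O(1), \qquad N_{a}(h(w)) = h(\alpha w) \quad \text{if } |\alpha w| > \rho.$$
With $\CC^{*} = \CC \setminus \{0\}$, define
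$$X^{*} = \{ w \in \CC^{*} \colon h(\alpha^{-j} w) \in X \text{ for every } j \in \ZZ \text{ with } |\alpha^{-j} w| > \rho \}.$$
This set is closed in $\CC^{*}$, and $\alpha X^{*} = X^{*}$.

In the next lemma we apply one map far from the origin and then follow $N_{a}$ for a long time.
Only the linear part of the first map survives.
This rescaling is a standard device for groups of holomorphic germs; see for instance \cite{Nak94}.

\begin{lemma}\label{lem:rescale}
The following hold.
\begin{enumerate}[(1)]
\item Let $x_{k} \in X \cap \CC$ tend to $\infty$, and let $j_{k}$ be integers with $\alpha^{j_{k}} x_{k} \to w \in \CC^{*}$. Then $w \in X^{*}$.
In particular, $X^{*} \neq \emptyset$ if $X \cap \CC$ is unbounded.
\item For every $\lambda \in \Lambda$, we have $(1 - \lambda/d) X^{*} \subset X^{*}$.
\item We have $X^{*} \neq \CC^{*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $j_{k} \to +\infty$, and $x_{k} = h(w_{k})$ with $w_{k}/x_{k} \to 1$.
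Let $|\alpha^{-j} w| > \rho$.
For large $k$, the point $N_{a}^{\circ (j_{k} - j)}(x_{k}) = h(\alpha^{j_{k} - j} w_{k})$ lies in $X$.
These points converge to $h(\alpha^{-j} w)$, which therefore lies in $X$.
For the last claim, choose $j_{k}$ with $|\alpha| < |\alpha^{j_{k}} x_{k}| \leq 1$ and pass to a subsequence.

(2) For $w \in X^{*}$, apply (1) and (\ref{eq:infty}) to $x_{k} = N_{\lambda}(h(\alpha^{-k} w))$ and $j_{k} = k$.

(3) Otherwise $X$ contains a neighborhood of $\infty$.
On it the iterates of $N_{a}$ omit $A$, so they form a normal family by Montel's theorem.
This is impossible at a repelling fixed point.
\end{proof}

Let $\TT = \CC^{*}/\alpha^{\ZZ}$, which is a compact connected group.
Let $H \subset \TT$ be the closure of the semigroup generated by the classes of $1 - \lambda/d$ with $\lambda \in \Lambda$.
A closed subsemigroup of a compact group is a subgroup, so $H$ is a subgroup.
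By Lemma \ref{lem:rescale} (2), the image of $X^{*}$ in $\TT$ is a union of cosets of $H$.

\begin{cor}\label{cor:torus}
If there are no traps and $H = \TT$, then $(p, \mu)$ is convergent.
The equality $H = \TT$ holds whenever $\Lambda$ has an interior point.
\end{cor}

\begin{proof}
If $H = \TT$, then $X^{*}$ is empty or equal to $\CC^{*}$.
By Lemma \ref{lem:rescale} it is empty and $X \cap \CC$ is bounded, so Theorem \ref{th:criterion} applies.
If $\Lambda$ has an interior point, then $H$ is an open subgroup of the connected group $\TT$.
\end{proof}

\section{Main results on sign noise and disk noise}\label{sec:main}
\subsection{Random signs}
The reason for using opposite steps is the following observation.
We state it in $\CC^{n}$, with the Euclidean norm, for use in Section \ref{sec:conc}.

\begin{lemma}\label{lem:parallelogram}
Let $K \subset \CC^{n}$ be non-empty and compact, and let $u \colon K \to \CC^{n}$ satisfy $z \pm u(z) \in K$ for every $z \in K$.
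Then $u$ has a zero.
In particular, there are no traps if $\Lambda$ contains a pair $\{a, -a\}$.
\end{lemma}

\begin{proof}
At a point $z \in K$ of largest norm,
$$2\|z\|^{2} + 2\|u(z)\|^{2} = \|z + u(z)\|^{2} + \|z - u(z)\|^{2} \leq 2\|z\|^{2}.$$
For the last claim, take $u = av$.
\end{proof}

Together with Lemma \ref{lem:exceptional}, the next theorem gives Main Result \ref{mr:all}.

\begin{theorem}\label{th:all}
The pair $(p, \mu)$ is convergent for every polynomial $p$ of degree two or more in each of the following cases.
\begin{enumerate}[(1)]
\item The measure $\mu$ is uniform on $\{\pm 1, \pm i\}$.
\item The measure $\mu$ is uniform on $\{a, -a\}$, where $|a^{2} - 1| < 1$ and $a$ lies outside a certain Lebesgue null set which does not depend on $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Example \ref{ex:adm}, Lemma \ref{lem:parallelogram}, and Corollary \ref{cor:torus}, it is enough to show that $H = \TT$ for every $d \geq 2$.

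(1) Take $a = 1$, so that $\alpha = 1 - 1/d$, and put $\beta = 1 + 1/d$.
The equation $(d-1)^{j}(d+1)^{k} = d^{j+k}$ has no solution in positive integers $j, k$, because $d+1$ and $d$ are coprime.
Hence $\log \beta / \log \alpha$ is irrational, and
\begin{equation}\label{eq:rays}
H \supset (0, \infty)/\alpha^{\ZZ}.
\end{equation}
The number $(d-i)/(d+i)$ is neither real nor purely imaginary, while the only roots of unity in $\mathbb{Q}(i)$ are $\pm 1$ and $\pm i$.
So the argument of $1 - i/d$ is an irrational multiple of $\pi$, and $H = \TT$.

(2) Replacing $a$ by $-a$ if necessary, we have $|a - 1| < 1$.
Put $w = a/d$, $\alpha = 1 - w$, and $\beta = 1 + w$.
Note that $|w| < 1$.
If $H \neq \TT$, then some character $\zeta \mapsto (\zeta/|\zeta|)^{k} |\zeta|^{is}$ of $\CC^{*}$, with $(k, s) \in \ZZ \times \RR$ non-zero, equals $1$ at both $\alpha$ and $\beta$.
That is,
$$k \Arg \alpha + s \log |\alpha| = 2\pi j, \qquad k \Arg \beta + s \log |\beta| = 2 \pi l$$
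for some integers $j$ and $l$.
Since $|\alpha| \neq 1$, we have $(k, j) \neq (0, 0)$.
Eliminating $s$, we obtain
\begin{equation}\label{eq:char}
\big(k \Arg (1 - w) - 2\pi j\big) \log |1 + w| = \big(k \Arg (1 + w) - 2 \pi l\big) \log |1 - w|.
\end{equation}
Both sides are real analytic on $\{|w| < 1\}$.
If they agreed identically, then real values of $w$ would give $j = l = 0$, and purely imaginary values would then give $k = 0$.
So (\ref{eq:char}) holds only on a null set.
There are countably many choices of $(d, k, j, l)$, and the claim follows.
\end{proof}

For $\Lambda = \{\pm 1\}$ the group $H$ is only a circle, and $X \cap \CC$ can be unbounded.
We show that this happens only for the obvious reason.

\begin{theorem}\label{th:coin}
Let $\mu$ be uniform on $\{\pm 1\}$.
If $p$ has no root-free axis, then $(p, \mu)$ is convergent.
If $\ell$ is a root-free axis, then no sample path starting on $\ell$ converges to a root.
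\end{theorem}

\begin{proof}
The construction of $N_{\lambda}$ commutes with affine changes of the variable.
If $\RR$ is a root-free axis, then $v$ is a real rational function.
So $\RR \cup \{\infty\}$ is a compact invariant set without roots, which proves the second claim.

For the first claim, by Theorem \ref{th:criterion} and Lemma \ref{lem:parallelogram}, it is enough to assume that $X \cap \CC$ is unbounded and to find a root-free axis.
We have $a = 1$.
Write $N = N_{1}$, $M = N_{-1}$, $\alpha = 1 - 1/d$, and $\beta = 1 + 1/d$.
If $p$ had only one root, then $A$ would be $\CC$.
So $N$ has at least three fixed points, and $\deg N \geq 2$.
The inclusion (\ref{eq:rays}) used only $\pm 1 \in \Lambda$.
Therefore
$$X^{*} = \{t\zeta \colon t > 0,\ \zeta \in \Theta\}$$
for a non-empty closed subset $\Theta$ of the unit circle.

\textit{Step 1. The set $\Theta$ contains no arc.}
Suppose that it contains an open arc $J$.
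Then $W = \{h(t\zeta) \colon t > \rho,\ \zeta \in J\}$ is a connected open subset of $X$.
By Montel's theorem, $W$ lies in a Fatou component $U$ of $N$, and $U$ is invariant since $N(W)$ meets $W$.
The component $U$ is not contained in $A$, and the only fixed point of $N$ outside $A$ is the repelling point $\infty$.
By the classification of invariant Fatou components \cite[Theorem 16.1]{Mil06}, $U$ must be a Herman ring.
Then every backward orbit inside $U$ is relatively compact in $U$.
However, for $t > \rho$ and $\zeta \in J$, the points $h(\alpha^{-j} t \zeta)$, $j \geq 0$, form a backward orbit in $W$ which tends to $\infty \notin U$.
This is a contradiction.

\textit{Step 2. A curve invariant under both maps.}
The point $\infty$ is attracting for $M$.
By K\oe nigs' theorem, there is a punctured neighborhood $V$ of $\infty$ with $M(V) \subset V$ on which
$$\psi(z) = \lim_{k \to \infty} \beta^{-k} M^{\circ k}(z)$$
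is injective, holomorphic, and non-zero, with $\psi(z) = z + O(1)$ and $\psi \circ M = \beta \psi$.
Let $z \in X \cap V$, and choose integers $j_{k}$ with $\alpha < \alpha^{j_{k}} \beta^{k} \leq 1$.
Along a subsequence, $\alpha^{j_{k}} M^{\circ k}(z)$ converges to a positive multiple of $\psi(z)$.
By Lemma \ref{lem:rescale} (1), we get $\psi(z)/|\psi(z)| \in \Theta$.

Fix $\zeta \in \Theta$ and put $\gamma(t) = h(t\zeta)$, which lies in $X \cap V$ for all large $t$.
The continuous function $\psi(\gamma(t))/|\psi(\gamma(t))|$ takes values in $\Theta$, so it is constant by Step 1.
Its limit as $t \to \infty$ is $\zeta$.
Thus $\psi(\gamma(t)) = s(t) \zeta$, where $s$ is positive and continuous and $s(t) = t + O(1)$.
By the intermediate value theorem, there is $t' > t$ with $s(t') = \beta s(t)$.
Since $\psi$ is injective, we obtain for all large $t$ that
$$N(\gamma(t)) = \gamma(\alpha t), \qquad M(\gamma(t)) = \gamma(t'), \qquad t' = \beta t + O(1).$$

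\textit{Step 3. The curve is straight.}
The function $y(t) = \mathrm{Im} (\gamma(t)/\zeta)$ is a convergent power series $\sum_{k \geq 0} y_{k} t^{-k}$ for large $t$.
The identity $N(z) + M(z) = 2z$ gives
$$y(\alpha t) + y(t') = 2 y(t).$$
Suppose that $y$ is not constant, and let $k \geq 1$ be the least index with $y_{k} \neq 0$.
Subtracting $2y_{0}$, multiplying by $t^{k}/y_{k}$, and letting $t \to \infty$, we get $\alpha^{-k} + \beta^{-k} = 2$.
Since $\alpha + \beta = 2$ and $\alpha \neq \beta$, this contradicts the strict convexity of $x \mapsto x^{-k}$.
So the tail of $\gamma$ is a half-line.

\textit{Step 4. The line is a root-free axis.}
After an affine change of the variable, the half-line is $[x_{0}, \infty) \subset \RR$.
Then $v(x) = N(x) - x$ is real for all large real $x$, so $p'/p$ is a real rational function.
Its poles are the roots of $p$, and its residues are their multiplicities.
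Hence the reflection in $\RR$ preserves the roots with multiplicities, and $N$ maps the circle $\RR \cup \{\infty\}$ into itself.

Let $I$ be the connected component of $X \cap (\RR \cup \{\infty\})$ which contains $[x_{0}, \infty]$.
Since $N(\infty) = \infty$, we have $N(I) \subset I$.
Suppose that $I$ is not the whole circle.
Then we can identify $I$ with a compact interval $[s_{0}, s_{1}]$, where $s_{0} \leq 0 < s_{1}$, so that $\infty$ corresponds to $0$ and $[x_{0}, \infty)$ lies on the positive side.
In this coordinate $N(s) > s$ for small $s > 0$ by (\ref{eq:infty}), whereas $N(s_{1}) \leq s_{1}$.
So $N$ has a fixed point in $I \setminus \{\infty\}$.
This point is a root lying in $X$, which is impossible.
Hence $\RR \subset X$, and $\RR$ contains no root.
\end{proof}

Theorem \ref{th:coin}, Lemma \ref{lem:exceptional}, and Proposition \ref{prop:rate} prove Main Result \ref{mr:coin}.

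\begin{cor}\label{cor:fixed}
For $\omega = (\lambda_{n}) \in \{\pm 1\}^{\mathbb{N}}$, let $Y_{\omega, d}$ be the set of pairs $(p, z_{0})$ such that $p$ has degree $d$, all its roots are simple, and $z_{n}$ converges to a root.
For almost every $\omega$ and every $d \geq 3$, the set $Y_{\omega, d}$ is open and has full Lebesgue measure.
\end{cor}

\begin{proof}
A polynomial with a root-free axis has even degree.
It is determined by the axis, half of the roots, and the leading coefficient.
These are $d + 4 < 2d + 2$ real parameters, so such polynomials form a null set.
By Main Result \ref{mr:coin} and Fubini's theorem, $Y_{\omega, d}$ has full measure for almost every $\omega$.

Let $S_{n}$ be the walk whose $n$-th increment is $-\log 4$ if $\lambda_{n} = 1$ and $\log 3$ otherwise.
Almost surely $S_{n} \to -\infty$, and we show that then $Y_{\omega, d}$ is open.
Let $(p, z_{0}) \in Y_{\omega, d}$ and $z_{n} \to x$.
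By (\ref{eq:root}), there is $\delta > 0$ with the following property.
Every $q$ near $p$ has a simple root $x_{q}$ with $|x_{q} - x| < \delta/3$, and on $\B{x_{q}}{\delta}$ the maps $N_{1}$ and $N_{-1}$ of $q$ multiply the distance to $x_{q}$ by at most $1/4$ and $3$, respectively.
There are arbitrarily large $n$ such that $S_{k} \leq S_{n}$ for all $k \geq n$.
Fix one with $|z_{n} - x| < \delta/3$.
If $(q, z'_{0})$ is close to $(p, z_{0})$, then its orbit satisfies $|z'_{n} - x_{q}| < \delta$.
By induction, $|z'_{k} - x_{q}| \leq \delta \exp (S_{k} - S_{n})$ for all $k \geq n$, and this tends to $0$.
\end{proof}

\subsection{Large disks}
We turn to disks of noise.
We use the theorem of Earle and Hamilton \cite{EH70}: if $U \subset \CC^{n}$ is a bounded domain and $f \colon U \to U$ is holomorphic, with $f(U)$ at a positive distance from $\CC^{n} \setminus U$, then $f$ has a fixed point.

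\begin{lemma}\label{lem:third}
Let $K \subset \CC^{n}$ be non-empty and compact, and let $u$ be a holomorphic map from a neighborhood of $K$ to $\CC^{n}$.
Suppose that
$$\bar{B}\big(z + u(z),\ \|u(z)\|/3\big) \subset K \quad \text{for every } z \in K.$$
Then $u$ has a zero in $K$.
\end{lemma}

\begin{proof}
Suppose not.
Put $f(z) = z + u(z)$, $\sigma = \frac{1}{3} \max_{K} \|u\|$, and $\delta = \frac{1}{3} \min_{K} \|u\| > 0$.
By assumption, $K$ contains a closed ball $D = \B{c}{\sigma}$.
By Brouwer's theorem, the map $z \mapsto c - \sigma u(z)/\|u(z)\|$ from $D$ to itself has a fixed point $z^{*}$.
Thus $z^{*}$ lies on $\partial D$, and $u(z^{*})$ points toward the center.

Write $\|u(z^{*})\| = t \sigma$, where $0 < t \leq 3$.
Then
$$\|f(z^{*}) - c\| = |t - 1| \sigma \leq \sigma + t\sigma/3.$$
So the ball $\B{f(z^{*})}{t\sigma/3}$, which lies in $K$, meets $D$.
Let $C$ be the connected component of $K$ containing $D$.
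We have shown that $f(z^{*}) \in C$.
Since $f(C)$ is a connected subset of $K$, it follows that $f(C) \subset C$.

Let $U$ be the open $\delta$-neighborhood of $f(C)$.
It is connected and lies in $K$ by assumption, so $U \subset C$.
Hence $f(U) \subset f(C)$, which is at distance at least $\delta$ from the complement of $U$.
By the Earle--Hamilton theorem, $f$ has a fixed point in $U$.
This is a zero of $u$ in $K$, a contradiction.
\end{proof}

\begin{theorem}\label{th:third}
If $\mu$ is admissible and $\Lambda \supset \B{b}{|b|/3}$ for some $b$, then $(p, \mu)$ is convergent for every polynomial $p$ of degree two or more.
\end{theorem}

\begin{proof}
A trap would satisfy the assumption of Lemma \ref{lem:third} with $u = bv$, so it would contain a root.
Hence there are no traps, and Corollary \ref{cor:torus} applies.
\end{proof}

With Example \ref{ex:adm} and Lemma \ref{lem:exceptional}, this proves Main Result \ref{mr:disk} (1).

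\subsection{Small disks and finite sets}
Attracting cycles of Newton maps can be prescribed by interpolation; see for example \cite{Hur86}.
To prescribe a whole trap, we use Runge's theorem.

\begin{lemma}\label{lem:runge}
Let $K \subset \CC$ be a finite union of pairwise disjoint closed disks, and let $u$ be holomorphic and without zeros near $K$.
Suppose that $z + \lambda u(z) \in \mathrm{int}\, K$ for all $z \in K$ and $\lambda \in \Lambda$.
Then for every sufficiently large $d$, the set $K$ is a trap for all $p$ in a non-empty open set of polynomials of degree $d$.
\end{lemma}

\begin{proof}
Enlarge the disks slightly to obtain a union $K'$ of disjoint closed disks, near which $u$ is still holomorphic and without zeros.
Let $\Phi$ be a primitive of $-1/u$ near $K'$, and put $g = e^{\Phi}$.
Then $g$ and $g'$ have no zeros, and $-g/g' = u$.
Since $\CC \setminus K'$ is connected, there are polynomials $p_{k}$ converging to $g$ uniformly on $K'$.
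It follows that $-p_{k}/p'_{k} \to u$ uniformly on $K$.

By compactness, some $p = p_{k}$ has the following properties: $p$ and $p'$ have no zeros on $K$, and $N_{\lambda}(K) \subset \mathrm{int}\, K$ for all $\lambda \in \Lambda$.
For every $d \geq \deg p_{k}$, these properties define a non-empty open subset of the space of polynomials of degree at most $d$.
Those of degree exactly $d$ are open and dense in that space.
\end{proof}

\begin{theorem}\label{th:sharp}
Suppose that $\Lambda \subset \B{b}{r}$ with $r < |b|/3$.
Then there is a union $K$ of two disks for which the conclusion of Lemma \ref{lem:runge} holds.
\end{theorem}

\begin{proof}
Choose $0 < \sigma < 1$ with $3r/|b| < \sigma$, and let $K = \B{1}{\sigma} \cup \B{-1}{\sigma}$.
For $c = \pm 1$, define $u(z) = (-c - z)/b$ near $\B{c}{\sigma}$.
This function has no zeros there.
For $z \in \B{c}{\sigma}$ and $\lambda \in \Lambda$,
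$$|z + \lambda u(z) + c| = \left|1 - \frac{\lambda}{b}\right| |z + c| \leq \frac{r}{|b|}(2 + \sigma) < \sigma.$$
So Lemma \ref{lem:runge} applies.
\end{proof}

This proves Main Result \ref{mr:disk} (2).
The result can be restated in the language of \cite{Wat}.
Define the \textit{bifurcation radius} $\rbif(p)$ as the supremum of those $r \in (0, 1)$ for which $p$ has a trap with $\Lambda = \B{1}{r}$, and as $0$ if there is no such $r$.

\begin{cor}
Let $\mu$ be uniform on $\B{1}{r}$ with $0 < r < 1$.
Then $(p, \mu)$ is convergent if $r > \rbif(p)$ and is not convergent if $r < \rbif(p)$.
Moreover, $\sup_{p} \rbif(p) = 1/3$.
\end{cor}

\begin{proof}
A trap for one radius is a trap for all smaller radii, and $T = 0$ on a trap.
The first claim now follows from Corollary \ref{cor:torus}, and the second from Lemma \ref{lem:third} and Theorem \ref{th:sharp}.
\end{proof}

It remains to prove Main Result \ref{mr:finite}.
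Here the trap consists of many small disks centered at Gaussian integers.

\begin{theorem}\label{th:finite}
Suppose that $\Lambda$ is finite and that its convex hull does not contain $0$.
Then there is a finite union $K$ of disks for which the conclusion of Lemma \ref{lem:runge} holds.
\end{theorem}

\begin{proof}
We construct $K$ and $u$ as in Lemma \ref{lem:runge}.
A rotation of $\Lambda$ can be compensated by the opposite rotation of $u$.
So we may assume that $|\Arg \lambda| \leq \theta < \pi/2$ for all $\lambda \in \Lambda$.
Choose $0 < \tau \leq 1$ such that $q = \max_{\lambda \in \Lambda} |1 - \tau \lambda| < 1$, and choose $\theta' \in (\theta, \pi/2)$.
There is a finite set $S \subset \ZZ[i] \setminus \{0\}$ such that for every $c \neq 0$ some $s(c) \in S$ makes an angle at most $\theta' - \theta$ with $-c$.
Let $s(0) \in S$ be arbitrary.

Fix $\eta > 0$ with $\eta < (1 - q)/3$ and $2\eta \leq \cos \theta' \cdot \min_{\lambda \in \Lambda} |\lambda|$.
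By Dirichlet's theorem on simultaneous approximation, there are an integer $n \geq 1$ and Gaussian integers $m(\lambda, s)$ such that
$$|n \lambda s - m(\lambda, s)| \leq \eta \quad \text{for all } \lambda \in \Lambda \text{ and } s \in S.$$
Let $L$ be the maximum of $|m(\lambda, s)|$.
For $c \neq 0$, the number $n \lambda s(c)$ makes an angle at most $\theta'$ with $-c$, and $|n s(c)| \geq 1$.
So $m = m(\lambda, s(c))$ satisfies $\mathrm{Re} (m \bar{c}) \leq -2\eta|c| + \eta |c|$, and
$$|c + m|^{2} \leq |c|^{2} - 2\eta |c| + L^{2}.$$
Thus $|c + m| \leq |c|$ if $|c| \geq L^{2}/(2\eta)$.
Consequently the finite set
$$Q = \{c \in \ZZ[i] \colon |c| \leq L^{2}/(2\eta) + L\}$$
satisfies $c + m(\lambda, s(c)) \in Q$ for all $c \in Q$ and $\lambda \in \Lambda$.

Let $K = \bigcup_{c \in Q} \B{c}{1/3}$, and define $u(z) = n s(c) - \tau (z - c)$ near $\B{c}{1/3}$.
This function has no zeros there, since $|n s(c)| \geq 1$ and $\tau \leq 1$.
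For $z \in \B{c}{1/3}$ we have
$$z + \lambda u(z) = c + n \lambda s(c) + (1 - \tau \lambda)(z - c).$$
This point is within distance $\eta + q/3 < 1/3$ of $c + m(\lambda, s(c)) \in Q$, so it lies in $\mathrm{int}\, K$.
\end{proof}

\section{Conclusive discussions}\label{sec:conc}
\subsection{Open problems}
Corollary \ref{cor:fixed} does not exhibit a sequence of signs.

\begin{ques}
Does every normal sequence of signs have the property in Corollary \ref{cor:fixed}?
Does some sequence of zero entropy have it?
\end{ques}

When $p$ has a root-free axis, Theorem \ref{th:coin} does not treat the initial points off the axis.

\begin{ques}
Can a root-free axis attract, with positive probability, the orbits starting in a set of positive area?
\end{ques}

Our sharpness proof requires large degrees, and real damping lies between the two kinds of noise that we have treated.

\begin{ques}
What is the supremum of $\rbif(p)$ over the polynomials of a fixed degree $d$, and how fast does it approach $1/3$?
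\end{ques}

\begin{ques}
Is there $r < 1$ such that no polynomial has a trap when $\Lambda$ is the real interval $[1 - r, 1 + r]$?
\end{ques}

\subsection{Application to systems of equations}
Lemmas \ref{lem:parallelogram} and \ref{lem:third} hold in every dimension, and they do not require polynomials.
Let $\Omega \subset \CC^{n}$ be open, and let $F \colon \Omega \to \CC^{n}$ be holomorphic with invertible derivative at every point.
Put $v = -(DF)^{-1}F$, and consider $z_{k} = z_{k-1} + L_{k} v(z_{k-1})$, where the $L_{k}$ are independent random matrices with distribution $\nu$.
Matrices are given the operator norm.

\begin{theorem}\label{th:systems}
Suppose that $\nu$ is uniform on $\{I, -I\}$, or that $\supp \nu = \{L \colon \|L - I\| \leq r\}$ with $1/3 \leq r < 1$.
Then for every compact set $C \subset \Omega$ and every $z_{0} \in C$, almost surely the orbit either leaves $C$ or converges to a zero of $F$.
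\end{theorem}

\begin{proof}
We stop the orbit when it leaves $C$.
The map $F$ has finitely many zeros in $C$.
Near such a zero $x$, we have $z + Lv(z) - x = (I - L)(z - x) + O(\|z - x\|^{2})$, and $\int \log \|I - L\| \, \mathrm{d}\nu < 0$.
As in Lemma \ref{lem:local} (1), these zeros have an open neighborhood $U_{0}$ from which the event in the statement has probability at least $1/2$.

Suppose that no finite word in $\supp \nu$ leads some $z \in C$ out of $C$ or into $U_{0}$.
Then the closure of the set of points reachable from $z$ is a compact invariant subset of $C$ on which $v$ has no zeros.
In the first case this contradicts Lemma \ref{lem:parallelogram}.
In the second case it contradicts Lemma \ref{lem:third}, because $\{Lw \colon \|L - I\| \leq r\} = \B{w}{r\|w\|}$ for every $w \in \CC^{n}$.
So the argument of Lemma \ref{lem:cover} bounds the probability of the event from below, uniformly on $C$.
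L\'evy's zero-one law shows that the probability is one.
\end{proof}

Theorem \ref{th:systems} applies to transcendental equations.
It also applies to the Weierstrass--Durand--Kerner method, which is Newton's method for Vi\`ete's equations and which has attracting cycles in the absence of noise \cite{RSS23}.
However, the theorem does not exclude orbits that accumulate at infinity or on the critical set of $F$, and our analysis at infinity is one-dimensional.
We have not proved global convergence for polynomial systems in two or more variables.

\end{document}
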